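\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}

\title{Multicritical O($n$) models of every order in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq1$ we construct a two-dimensional O($n$) model with $k$ kinds of vacancies that maps exactly on the undiluted O($n'$) loop model, with $n'=2\cos\theta$ and $n=\sin[(k+2)\theta]/\sin[(k+1)\theta]$. The tricritical model of Nienhuis, Guo and Bl\"ote is the case $k=1$. We express the entire finite-size spectrum of the transfer matrix, with its O($n$) quantum numbers, in that of the undiluted model. The standard Coulomb gas description of the latter then gives all scaling dimensions. For $|n|<(k+2)/(k+1)$ the two solvable branches have precisely $2k$ and $2k+1$ relevant thermal fields, so that we obtain multicritical O($n$) points of every order. For the tricritical model this completes the list of exponents and supplies a second magnetic exponent. For a fully packed version we prove, without the Coulomb gas, that the solvable point is critical for $0<n\leq(k+2)/(k+1)$ and is a point of phase coexistence for all larger $n$. No other adjacency diagram with $k+1$ nodes raises this bound.
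\end{abstract}
\maketitle

\section{Introduction}

The O($n$) model describes $n$-component spins with a rotationally invariant interaction. On suitable planar lattices its graph expansion is a gas of non-intersecting loops of weight $n$, in which $n$ may be any real number \cite{DMNS}. This gas has two solvable branches, a dilute one for the critical point and a dense one for the low-temperature phase \cite{N82,BN}. Both are now understood in detail. The torus partition function \cite{DSZ}, the O($n$) representations of all fields \cite{RS,JRS} and the three-point constants \cite{Ang} are available.

Much less is known about multicritical points. Guided by a solvable multicritical Potts model \cite{NWB}, Guo, Nienhuis and Bl\"ote proposed exact exponents for O($n$) tricriticality \cite{GNB}. The same authors then mapped the dense O($n'$) model on an O($n$) model with vacancies, with $n=n'-1/n'\leq3/2$ \cite{NGB}. They derived several exponents, and noted that the dilute branch gives one further multicritical point. To our knowledge these are still the best exact results, and they leave three questions. Does the O($n$) model have solvable points of arbitrary order, as the Ising model does \cite{ABF}? What is the full spectrum, and does it contain just the two relevant thermal fields that define tricriticality? And what happens at the bound on $n$?

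We answer these questions for a sequence of models labeled by $k\geq1$. By the {\em order} of a point we mean its number of relevant thermal fields. These are the spinless O($n$)-invariant fields, other than the identity, that involve no crossing of loops. A critical point has order 1 and a tricritical point order 2. The main result is that the model with $k$ kinds of vacancies has solvable points of orders $2k$ and $2k+1$ throughout the range
\begin{equation}
|n|<n_k\equiv\frac{k+2}{k+1}\,.
\label{nk}
\end{equation}
We obtain their complete operator content, which is new also for $k=1$.

The mapping uses Pasquier's height representation of loops \cite{Pasq}, in its dilute form \cite{WNS,Kostov}. The idea of reading some heights as vacancies is taken from Refs.~\cite{NWB,NGB}. On the torus we use the method of Refs.~\cite{DSZ,RS}. Related decompositions for graphs with integer adjacency matrices appear in Refs.~\cite{Jones,IMD}.

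The models are defined in Sec.~\ref{model}. Section~\ref{exact} contains the lattice results, which are exact and use no scaling hypothesis. In Sec.~\ref{univ} we add one ingredient that we do not prove, the accepted Coulomb gas spectrum of the {\em undiluted} model, and derive the orders and exponents. Analytic checks follow in Sec.~\ref{checks} and a discussion in Sec.~\ref{disc}.

\section{Mapping of the spin model on a loop model}
\label{model}

We begin with the honeycomb lattice. Each vertex $v$ carries a spin $\vec s_v$, with an isotropic measure such that $\int d\vec s=1$ and $\int d\vec s\,s^\alpha s^\beta=\delta^{\alpha\beta}$. Each face carries a {\em grade} $h\in\{0,1,\dots,k\}$. A face of grade 0 is occupied, and the other grades are vacancies. The partition sum is
\begin{equation}
Z=\sum_{\{h\}}\int\prod_v d\vec s_v\;\prod_v V_v
\prod_{\langle vv'\rangle}\bigl(1+u\,\delta_{h,0}\,\delta_{h',0}\;\vec s_v\cdot\vec s_{v'}\bigr),
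\label{Zspin}
\end{equation}
where $h$ and $h'$ are the grades on the two sides of the edge $\langle vv'\rangle$. The factor $V_v$ is a symmetric function of the three grades around $v$. Its non-zero values are
\begin{equation}
V(i,i,i)=1,\qquad V(i,j,j)=u\,(S_i/S_j)^{1/6}\quad\text{for }|i-j|=1,
\label{V}
\end{equation}
with
\begin{equation}
S_j=\frac{\sin[(k+1-j)\theta]}{\sin\theta},\qquad
n=\frac{\sin[(k+2)\theta]}{\sin[(k+1)\theta]},\qquad n'=2\cos\theta .
\label{param}
\end{equation}
The relevant solution $\theta$ for given $n$ is specified in Sec.~\ref{adj}.

When the product over edges is expanded, vertices with an odd number of bonds integrate to zero. What remains are disjoint loops on the edges between occupied faces, with a factor $u$ per visited vertex and $n$ per loop. We call these the O($n$) loops, and from here on $n$ is real.

The construction also applies to the square lattice. There a vertex of the undiluted model is empty, or contains one turning arc, one straight segment, or two turning arcs that avoid each other. The respective weights are $W_1,\dots,W_4$. We give equal grades to the faces at a vertex that no segment separates. Each segment must lie either between two occupied faces, in which case it belongs to an O($n$) loop, or between grades that differ by one, in which case we call it a wall. An arc that turns around a face of grade $i$, with grade $j$ on its other side, receives an extra factor $(S_i/S_j)^{1/4}$. Where four walls meet, the weights of their allowed pairings are added. The vacancy weights are thus local on both lattices. For $k=1$ we have $S_0=n'$ and $S_1=1$, and they reduce to those of Ref.~\cite{NGB}.

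The undiluted model with loop weight $n'=-2\cos\pi g$ is solvable \cite{N82,BN} at
\begin{equation}
u=\frac1{2\cos\lambda},\qquad \lambda=\frac{\pi(2-g)}4 ,
\label{solv}
\end{equation}
on the honeycomb lattice, and at
\begin{equation}
(W_1,W_2,W_3,W_4)\propto\Bigl(2\sin2\lambda\cos\tfrac{3\lambda}2+\sin\tfrac{3\lambda}2,\ \sin2\lambda,\ \sin\tfrac{3\lambda}2,\ \sin\tfrac\lambda2\Bigr)
\label{solvsq}
\end{equation}
on the square lattice. We shall take $g=1-\theta/\pi$ for the dense branch and $g=1+\theta/\pi$ for the dilute branch. These equations locate the multicritical points. The identities of Secs.~\ref{adj}--\ref{even} hold for arbitrary $u$ or $W_i$.

\section{Exact analysis}
\label{exact}

\subsection{The adjacency matrix}
\label{adj}

Let ${\bf A}(y)$ be the matrix with indices $0,\dots,k$ whose only non-zero elements are
\begin{equation}
A_{00}=y,\qquad A_{j,j+1}=A_{j+1,j}=1 .
\end{equation}
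It belongs to a chain of $k+1$ nodes with a self-loop of weight $y$ at one end. Because it is symmetric and tridiagonal with positive off-diagonal elements, ${\bf A}(n)$ has simple eigenvalues $\Delta_0>\dots>\Delta_k$. The largest increases strictly with $n$ and has a positive eigenvector $S$.

Put $\Delta_0=n'=2\cos\theta$ and $S_k=1$. Rows $k,\dots,1$ of the eigenvector equation give the $S_j$ of Eq.~(\ref{param}). Row 0 reads $n=n'-S_1/S_0$, which is the relation between $n$ and $\theta$ given there. At $\theta=0$ the vector $S_j=k+1-j$ is positive and $n=n_k$. Therefore
\begin{equation}
n'\leq2\quad\Longleftrightarrow\quad n\leq n_k .
\label{thr}
\end{equation}
In this range, positivity of $S$ selects $0\leq\theta<\pi/(k+1)$. For $n>n_k$ the angle $\theta$ is imaginary and the $S_j$ remain positive.

We write $\Delta_\mu=2\cos\pi e_\mu$. Conjugation with ${\rm diag}[(-1)^j]$ turns ${\bf A}(-n)$ into $-{\bf A}(n)$, so for $|n|<n_k$ all eigenvalues lie in $(-2,2)$. Then
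\begin{equation}
0<e_0<e_1<\dots<e_k<1,\qquad e_0=\frac\theta\pi<\frac1{k+1}.
\label{order}
\end{equation}
These numbers are the roots in $(0,1)$ of
\begin{equation}
\sin[(k+2)\pi e]=n\sin[(k+1)\pi e].
\label{roots}
\end{equation}

We also need the polynomials $P_d(y)=\Tr C_d({\bf A}(y))$, where $C_d(z+1/z)=z^d+z^{-d}$. The characteristic polynomial of ${\bf A}(y)$ is $U_{k+1}-yU_k$, with $U_j(z+1/z)=(z^{j+1}-z^{-j-1})/(z-1/z)$. Hence
\begin{equation}
\sum_{d\geq1}\frac{z^d}{d}P_d(y)=-\ln\det(1-z{\bf A}+z^2)
=\ln\frac{1-z^2}{1-yz+yz^{2k+3}-z^{2k+4}} .
\label{gen}
\end{equation}
It follows that $P_d(-y)=(-1)^dP_d(y)$ and that
\begin{equation}
P_d(y)=y^d-1-(-1)^d\qquad(1\leq d\leq2k+2).
\label{Plow}
\end{equation}
For $k=1$ one finds in addition $P_6=y^6-6y^2+4$.

\subsection{Equivalence with the undiluted loop model}

Draw a wall on every edge between different grades. The walls and the O($n$) loops together form a configuration $\Gamma$ of the undiluted model. (On the square lattice we expand the sums over wall pairings.) Let $w(\Gamma)$ be its product of undiluted vertex weights. The grade is constant on each domain of the complement of $\Gamma$. Across a loop it either changes by one or is 0 on both sides. Conversely, every such labeling of the domains is a configuration of the model with vacancies.

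A turn through an angle $\gamma$ toward grade $i$, away from grade $j$, carries the factor $(S_i/S_j)^{\gamma/2\pi}$. A contractible loop turns through a net angle $2\pi$. With grade $i$ inside and $j$ outside, its weight is therefore $A_{ji}S_i/S_j$. The sum over $i$ gives $n'$ for every $j$, so we can remove the contractible loops one by one, starting from the innermost.

In a simply connected region with a fixed grade on the boundary this yields
\begin{equation}
Z=\sum_\Gamma w(\Gamma)\,(n')^{\#\,\rm loops},
\label{equiv}
\end{equation}
whatever the boundary grade. The free energy is thus that of the undiluted model.

\subsection{The spectrum of the transfer matrix}

Now take a torus with $L$ faces around and $M$ rows, and let $T$ be the transfer matrix. The non-contractible loops of $\Gamma$ share one homotopy class $\pm(p,q)$, with $p$ and $q$ coprime. Here $p$ counts windings along the transfer direction and $q$ windings around it.

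We give each non-contractible O($n$) loop a weight $y_{|p|}$, with $y_0=n$. If $R$ is an orthogonal transformation of the spins, the choice $y_p=\tr R^p$ gives $Z=\Tr(RT^M)$. This quantity records the O($n$) quantum numbers of all eigenstates.

A non-contractible loop has net turning angle zero, and $r\geq1$ such loops cut the torus into a ring of $r$ annuli. The sum over grades then gives $\Tr{\bf A}(y_{|p|})^r$. For $r=0$ it gives $k+1$, which is the same formula. Expanding $(z+1/z)^r$ and symmetrizing in $z\to1/z$, we find
\begin{equation}
\Tr{\bf A}(y)^r=\frac12\sum_{\sigma_1,\dots,\sigma_r=\pm1}P_{|\sigma_1+\dots+\sigma_r|}(y),
\qquad P_0=2(k+1).
\label{orient}
\end{equation}

We read the $\sigma_i$ as orientations of the loops. Their oriented classes add up to $(\ell,b)=(\sum_i\sigma_i)(p,q)$, so that $|\sum_i\sigma_i|=\gcd(\ell,b)$. Let $Z_{\ell,b}$ be the total weight of the undiluted configurations with this sum, where contractible loops weigh $n'$ and oriented non-contractible loops weigh 1. Reversal of the orientations shows that $Z_{\ell,b}=Z_{-\ell,-b}$. Equation~(\ref{orient}) becomes
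\begin{equation}
Z=\frac12\sum_b Z_{0,b}\,P_{|b|}(n)+\sum_{\ell\geq1}\sum_b Z_{\ell,b}\,P_d(y_{\ell/d}),
\qquad d=\gcd(\ell,b).
\label{Zlb}
\end{equation}

The Fourier transform of $Z_{\ell,b}$ is a trace in the undiluted model:
\begin{equation}
t_\ell(\phi)\equiv\sum_b e^{ib\phi}Z_{\ell,b}=\Tr{\cal T}_\ell(\phi)^M .
\end{equation}
Here ${\cal T}_\ell(\phi)$ is the transfer matrix of the usual arrow representation of the O($n'$) loops, in the sector with arrow flux $\ell$. An arrow that crosses a seam along the cylinder gets a phase $e^{\pm i\phi}$ \cite{DSZ,WBN,MKP}.

In the first term of Eq.~(\ref{Zlb}) we substitute $P_{|b|}(n)=\sum_\mu2\cos(\pi be_\mu)$. In the second, the coefficient of $Z_{\ell,b}$ has period $\ell$ in $b$, and we expand it in a finite Fourier series. The result is
\begin{equation}
Z=\sum_{\mu=0}^k t_0(\pi e_\mu)+\sum_{\ell=1}^L\sum_{a=0}^{\ell-1}\Lambda_{\ell,a}\,t_\ell(2\pi a/\ell),
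\label{main}
\end{equation}
with multiplicities
\begin{equation}
\Lambda_{\ell,a}=\frac1\ell\sum_{b=0}^{\ell-1}e^{-2\pi iab/\ell}\,P_d(y_{\ell/d}),\qquad d=\gcd(\ell,b).
\label{mult}
\end{equation}
These equations hold for all $k$, $n$, $L$ and $M$. They therefore determine the non-zero eigenvalues of $T$ and their multiplicities. The index $\ell$ counts walls as well as O($n$) lines.

For small $\ell$ the multiplicities have a simple meaning. Let ${\cal V}$ be the vector representation, and $\tau$ the cyclic shift on ${\cal V}^{\otimes\ell}$. The trace of $R^{\otimes\ell}\tau^b$ is $(\tr R^{\ell/d})^d$. Let $[{\cal V}^{\otimes\ell}]_a$ denote the character of the eigenspace $\tau=e^{2\pi ia/\ell}$. Then Eq.~(\ref{Plow}) gives, for $\ell\leq2k+2$,
\begin{equation}
\Lambda_{\ell,a}=[{\cal V}^{\otimes\ell}]_a-
\begin{cases}\delta_{a,0}+\delta_{a,\ell/2}&\ell\text{ even},\\ 0&\ell\text{ odd}.\end{cases}
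\label{tensor}
\end{equation}

\subsection{The even sector}
\label{even}

The thermal fields of the loop model are found in the even sector \cite{NGB}. A state of this sector specifies the grades in the last row and a non-crossing pairing of the dangling O($n$) lines. The pairing is drawn in a disk, so it does not record on which side of the cylinder an arc passes. All closed O($n$) loops weigh $n$. We denote this transfer matrix by $T_{\rm e}$.

We use a standard property of the periodic Temperley-Lieb algebra \cite{MS,JRS}. The module of disk pairings is the quotient of the standard module without through-lines, in which non-contractible loops weigh $n$, by the standard module with two through-lines and twist $-1$. Consequently, the trace of an annular diagram on disk pairings equals its arrow trace at flux 0 with $2\cos\phi=n$, minus its arrow trace at flux 2 with $\phi=\pi$.

We apply this to the diagram of O($n$) lines in each term of $\Tr T_{\rm e}^M$. Suppose that its closure on the torus has $j$ loops of class $(p,q)$. If $p=0$ they contribute $n^j$. If $p\geq1$, orientations with sum $s$ have flux $sp$ and phase $e^{isq\phi}$. Flux 0 requires $s=0$. Flux 2 requires either $p=1$, $s=2$, with phase $+1$, or $p=2$, $s=1$, with phase $-1$ because $q$ is then odd. The factor $y_p^{\,j}$ is therefore replaced by $E_p[y^j]$, where $E_p$ is the linear functional
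\begin{equation}
E_p[F]=F_0-\delta_{p,1}F_2+\delta_{p,2}F_1,\qquad F(z+1/z)=\sum_sF_sz^s .
\end{equation}
Each configuration involves only one class, so Eqs.~(\ref{main}) and (\ref{mult}) remain valid with $P_d(y_p)$ replaced by $E_p[P_d]$. We call the resulting multiplicities $\Lambda^{\rm e}_{\ell,a}$.

For odd $\ell$, both $d$ and $p=\ell/d$ are odd. Then $P_d$ is an odd polynomial and $E_p[P_d]=0$. For the first even values of $\ell$, the polynomials of Sec.~\ref{adj} give, for every $k\geq1$,
\begin{equation}
\begin{array}{lllll}
\ell=2:\quad&E_1[P_2]=-1,\quad&E_2[P_1]=1,\\
\ell=4:&E_1[P_4]=0,&E_2[P_2]=0,\quad&E_4[P_1]=0,\\
\ell=6:&E_1[P_6]=3,&E_2[P_3]=3,&E_3[P_2]=0,\quad&E_6[P_1]=0.
\end{array}
\end{equation}
Thus $\Lambda^{\rm e}_{2,0}=0$, $\Lambda^{\rm e}_{2,1}=-1$, $\Lambda^{\rm e}_{4,a}=0$ and $\Lambda^{\rm e}_{6,a}=[1+(-1)^a]/2$. We arrive at
\begin{equation}
\Tr T_{\rm e}^M=\bigl[t_0(\pi e_0)-t_2(\pi)\bigr]+\sum_{\mu=1}^kt_0(\pi e_\mu)
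+\sum_{\ell=6,8,\dots}\ \sum_{a=0}^{\ell-1}\Lambda^{\rm e}_{\ell,a}\,t_\ell(2\pi a/\ell).
\label{evenmain}
\end{equation}
By the same property of disk pairings, the term in brackets is the even sector of the undiluted O($n'$) model. The vacancies add $k$ twisted sectors without legs, and otherwise only sectors with at least six legs. The complete cancellation at $\ell=4$ will be essential, because a four-leg field is relevant on the dense branch.

\subsection{Correlation functions and the threshold $n_k$}
\label{corr}

In this subsection $n>0$, so that all weights are probabilities up to normalization, and $n'>1$. Take a simply connected region with boundary grade $j$. By the derivation of Eq.~(\ref{equiv}), $\Gamma$ is distributed as in the undiluted model. Given $\Gamma$, the grades form a Markov chain on the tree of nested domains, with probability $A_{ii'}S_{i'}/(n'S_i)$ for a step from $i$ to $i'$.

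This chain is irreducible and aperiodic, and it is reversible with respect to $\rho_i\propto S_i^2$. Its eigenvalues are $\xi_\mu=\Delta_\mu/n'$, with $|\xi_\mu|<1$ for $\mu\geq1$. Its eigenfunctions $f_\mu$, which we take orthonormal with respect to $\rho$, are the weight-changing operators of Refs.~\cite{Pasq,NGB}. Let $N_x$ be the number of loops that separate a face $x$ from the boundary, and $N_{xx'}$ the number that separate $x$ from $x'$. Then
\begin{equation}
\langle f_\mu(h_x)\rangle_j=f_\mu(j)\,\langle\xi_\mu^{N_x}\rangle,\qquad
\langle f_\mu(h_x)f_\nu(h_{x'})\rangle_\rho=\delta_{\mu\nu}\langle\xi_\mu^{N_{xx'}}\rangle .
\label{cf}
\end{equation}
In the second formula the boundary grade is drawn from $\rho$.

Consider the fully packed square-lattice model, $W_1=W_2=W_3=0$, which for $k=1$ is closely related to the model of Ref.~\cite{NWB}. Here $\Gamma$ consists of the cluster boundaries of the self-dual random-cluster model with $Q=n'^2$. We take wired boundary conditions, and $x$, $x'$ on the sublattice of the boundary faces. Then $N_x$ and $N_{xx'}$ are even.

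Two theorems on the self-dual random-cluster model apply. For $1\leq Q\leq4$ the infinite-volume measure is unique, neither clusters nor dual clusters are infinite, and the mean cluster size is infinite \cite{DST}. For $Q>4$ a site belongs to an infinite cluster of the wired measure with probability $p_\infty>0$ \cite{DGHMT}. By Eq.~(\ref{thr}) these cases correspond to $n\leq n_k$ and $n>n_k$.

For $n\leq n_k$, the first theorem implies that $N_x\to\infty$ in probability as the region grows. The distribution of $h_x$ thus tends to $\rho$ for every boundary grade. Furthermore, $\langle\xi_\mu^{N_{xx'}}\rangle$ is at least the probability that $x$ and $x'$ lie in one cluster. Its sum over $x'$ therefore diverges for each $\mu$. All $k$ independent vacancy densities have an infinite sublattice susceptibility at the same point.

For $n>n_k$, the second theorem gives $\langle\xi_\mu^{N_x}\rangle\geq p_\infty$ for all $\mu$, uniformly in the size of the region. By Eq.~(\ref{cf}), the $k+1$ boundary grades then lead to linearly independent distributions of $h_x$ in the thermodynamic limit. Their partition sums are equal, so at least $k+1$ phases coexist. The threshold $n_k$ is therefore sharp. For $k=1$ this settles the nature of the solvable fully packed point in the range $n>3/2$.

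Equation~(\ref{cf}) also explains the dilute honeycomb point. A given loop of length $l$ occurs with probability at most $n'u^l$. For small $u$ we thus have $N_x=0$ with probability above $1/2$, and $k+1$ phases coexist. At the dilute value of $u$, and for $1\leq n'\leq2$, the Gibbs measure of $\Gamma$ is unique and infinitely many loops surround each face \cite{DGPS}. There the boundary grade is again forgotten.

\subsection{Other adjacency diagrams}

One may ask whether another diagram allows larger $n$. Consider any connected diagram with $k+1$ nodes, in which multiple edges and self-loops are allowed and each edge represents either a wall or an O($n$) line. Its matrix is ${\bf B}+n{\bf C}$, with ${\bf B}$ and ${\bf C}$ symmetric matrices of non-negative integers. Equation~(\ref{equiv}) holds with $n'$ equal to the largest eigenvalue, and the solvable branches require $n'\leq2$.

We demand that some closed walk on the diagram uses an odd number of O($n$) edges. Otherwise an even number of O($n$) lines crosses every row of the cylinder, and there is no vector order parameter.

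Let $n>1$. By the Perron-Frobenius theorem, ${\bf B}+{\bf C}$ has a strictly smaller spectral radius than ${\bf B}+n{\bf C}$, and hence one below 2. Such a connected diagram is either an ADE Dynkin diagram or a chain with one self-loop at an end \cite{McKS}. In both cases, a closed walk uses every edge other than the self-loop an even number of times. The self-loop must therefore be present and represent an O($n$) line.

It follows that ${\bf B}+n{\bf C}\geq{\bf A}(n)$ element by element, and Eq.~(\ref{thr}) gives $n\leq n_k$. Our diagrams are thus optimal. For $n>3/2$ the only remaining case is $k=0$, the ordinary O($n$) model.

\section{Universal properties and the Coulomb gas}
\label{univ}

\subsection{The conformal anomaly and the operator content}

We now take the solvable weights (\ref{solv}) or (\ref{solvsq}) and $|n|<n_k$. Then $g=1\mp e_0$, and $1/2<g<3/2$ by Eq.~(\ref{order}). Our input is the scaling limit of the undiluted traces. After removal of the bulk free energy, it reads
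\begin{equation}
t_\ell(\phi)\to\frac1{|\eta({\sf q})|^2}\sum_{e\in\phi/\pi+2{\mathbb Z}}
{\sf q}^{(e+g\ell/2)^2/4g}\;\bar{\sf q}^{(e-g\ell/2)^2/4g},
\label{CG}
\end{equation}
where ${\sf q}$ is the modular parameter and $\eta$ the Dedekind function. This is the standard Coulomb gas result \cite{N82,DSZ}, supported by the Bethe ansatz \cite{WBN}; see Ref.~\cite{MKP} for a recent formulation. The exponents of Ref.~\cite{NGB} rest on the same description. All statements in this section depend on it.

Substitution of Eq.~(\ref{CG}) in Eq.~(\ref{main}) gives the full partition function of each model. The conformal anomaly is
\begin{equation}
c=1-6e_0^2/g .
\end{equation}
A term with $\ell$ legs and charge $e$ has spin $e\ell/2$ and scaling dimension
\begin{equation}
X(e,\ell)=\frac{e^2+g^2\ell^2/4-e_0^2}{2g}.
\label{X}
\end{equation}
The spectrum consists of the singlets with $\ell=0$ and $e\in e_\mu+2{\mathbb Z}$, and of the fields with $\ell\geq1$ and $e\in2a/\ell+2{\mathbb Z}$, with O($n$) character $\Lambda_{\ell,a}$. Each is accompanied by its descendants.

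\subsection{The order of the multicritical points}

We examine the three parts of Eq.~(\ref{evenmain}) in turn. For $\ell=0$, the condition $X<2$ is equivalent to $|e|<1+g$. This bound equals $2-e_0$ on the dense branch and $2+e_0$ on the dilute branch.

In the first part, put $H_s=[(g-s)^2-e_0^2]/4g$, so that $H_{-s}=H_s+s$. The trace $t_0(\pi e_0)$ has conformal weights $(H_s,H_s)$ and $t_2(\pi)$ has $(H_s,H_{-s})$, with $s$ running over the odd integers. Their difference is
\begin{equation}
\frac{|{\sf q}|^{e_0^2/2g}}{|\eta({\sf q})|^2}\sum_{s=1,3,\dots}\bigl|{\sf q}^{H_s}(1-{\sf q}^s)\bigr|^2 .
\end{equation}
The leading dimensions are $2H_1=0$, $2H_3=4/g-2$ and $2H_5=12/g-4$. Besides the identity only the second can be relevant, and it is so precisely when $g>1$.

In the second part, Eq.~(\ref{order}) gives, for each $\mu\geq1$,
\begin{equation}
e_0<e_\mu<2-e_\mu<2-e_0<2+e_0<2+e_\mu .
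\end{equation}
Exactly two charges, $e_\mu$ and $e_\mu-2$, are therefore relevant on either branch, and their dimensions are positive.

In the third part, every dimension is at least $X(0,6)=1-1/(2g)+4g$. This exceeds 2 because $g>1/2$. Finally, the spinless descendants of the fields in the first two parts are all irrelevant.

The relevant thermal dimensions are thus
\begin{equation}
\frac{e_\mu^2-e_0^2}{2g}\quad\text{and}\quad\frac{(2-e_\mu)^2-e_0^2}{2g},\qquad\mu=1,\dots,k,
\label{thermal}
\end{equation}
with the $e_\mu$ given by Eq.~(\ref{roots}), together with $4/g-2$ on the dilute branch. {\em The dense branch has order $2k$ and the dilute branch has order $2k+1$, for all $|n|<n_k$.} In particular the model of Ref.~\cite{NGB} has exactly two relevant thermal fields, and every order from 2 upward occurs.

At $n=n_k$ the two branches meet at $g=c=1$, where the field that distinguishes their orders becomes marginal. At $n=-n_k$ we have $e_k=1$, and the two dimensions with $\mu=k$ merge.

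\subsection{Specific exponents}

\noindent{\em Magnetic exponents}\\
By Eq.~(\ref{tensor}), the one-leg field is a vector. The space ${\cal V}^{\otimes3}$ contains three vectors that the shift permutes cyclically, so there is also one spinless vector with three legs. The two dimensions are
\begin{equation}
X_h=1-\frac1{2g}-\frac{3g}8,\qquad X_{h2}=1-\frac1{2g}+\frac{5g}8 .
\label{mag}
\end{equation}
Both are relevant for all $k\geq1$. The second magnetic exponent is due to the vacancies. In the ordinary O($n$) model one has $P_3=y^3-3y$ instead of $y^3$, which removes all three-leg vectors.

\medskip
\noindent{\em Anisotropy}\\
The character $\Lambda_{2,0}$ is that of the symmetric traceless tensor. A quadratic anisotropy therefore has dimension $1-1/(2g)$.

\medskip
\noindent{\em Crossing of loops}\\
For generic $n$, the space ${\cal V}^{\otimes4}$ contains three singlets. The shift exchanges the two planar pairings and fixes the crossed one. After the subtraction in Eq.~(\ref{tensor}) one singlet remains, at $a=0$, with dimension $1-1/(2g)+3g/2$. It is absent from Eq.~(\ref{evenmain}), and is the crossing operator of Refs.~\cite{NGB,JRSa}. It is relevant precisely when $g<1$.

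There are no singlets for odd $\ell$, because $\Lambda_{\ell,a}$ is then odd under $R\to-R$. At $\ell=2$ there is only the subtraction already discussed. The count is therefore complete also when crossings are allowed. It then gives $2k+1$ relevant singlets on both branches, and the dilute points keep their order.

\section{Verification in special cases}
\label{checks}

\noindent{\em Numbers of states}\\
Equation~(\ref{evenmain}) can be tested by counting states. The first case with six legs is $k=1$, $L=6$. The 64 rows of grades leave $6,4,3,2,1,0$ edges available for O($n$) lines in $1,6,6,15,18,18$ cases, respectively. The numbers of partial pairings of these edges are $51,9,4,2,1,1$, which gives 195 states. The arrow sectors with flux 0, 2 and 6 have 141, 90 and 1 states. The right-hand side thus gives $(141-90)+141+3=195$.

\medskip
\noindent{\em The tricritical branch}\\
For $k=1$ we have $2\cos\pi e_1=-1/n'$. Equation~(\ref{thermal}) then gives the thermal exponents proposed in Ref.~\cite{NGB}, the first of which was tested there numerically. At $n=0$, where $g=e_1=2/3$, they are $1/4$ and $5/4$, the values for the polymer $\theta$ point \cite{DS}.

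\medskip
\noindent{\em The case $n=1$}\\
Here $e_\mu=(2\mu+1)/(2k+3)$. The conformal anomaly is $c=1-6/[m(m+1)]$, with $m=2k+2$ on the dense branch and $m=2k+3$ on the dilute branch. The thermal dimensions become $(r^2-1)/[2m(m+1)]$, with $r$ odd, $3\leq r\leq2m-1$ and $r\neq2k+3$. These are exactly the $m-2$ relevant even fields of the minimal model.

The first cases are listed in Table~\ref{tab}. The three known spectra in the table are reproduced, including in each case the subleading magnetic exponent.

\begin{table}[h]
\caption{Relevant thermal dimensions and the magnetic dimensions of Eq.~(\ref{mag}) at $n=1$.}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|l|l|l|}
\hline
branch&$c$&thermal&$X_h,\ X_{h2}$&universality class\\
\hline
$k=1$, dense&$\frac7{10}$&$\frac15,\ \frac65$&$\frac3{40},\ \frac78$&tricritical Ising\\
$k=1$, dilute&$\frac45$&$\frac2{15},\ \frac45,\ \frac43$&$\frac2{15},\ \frac43$&critical 3-state Potts\\
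$k=2$, dense&$\frac67$&$\frac2{21},\ \frac27,\ \frac{20}{21},\ \frac{10}7$&$\frac2{21},\ \frac{20}{21}$&tricritical 3-state Potts\\
$k=2$, dilute&$\frac{25}{28}$&$\frac1{14},\ \frac3{14},\ \frac57,\ \frac{15}{14},\ \frac32$&$\frac{15}{112},\ \frac{143}{112}$&D series, $m=7$\\
\hline
\end{tabular}
\end{center}
\end{table}

The appearance of the Potts model has a simple cause. At $n=1$ we may attach to each grade a sign that flips across the O(1) loops. This unfolds our diagram into the Dynkin diagram A$_{2k+2}$. The torus partition sum is then half the sum, over the four periodic and antiperiodic boundary conditions, of that of the dilute A$_{2k+2}$ model \cite{WNS}. Such an orbifold belongs to the D series of minimal models \cite{CIZ}.

This sharpens the comparison in Ref.~\cite{NGB} of the dilute $k=1$ branch with the $m=5$ model of Ref.~\cite{ABF}. The spin has dimension $2/15$, as in the three-state Potts model, and not $1/20$.

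\section{Discussion}
\label{disc}

The critical and tricritical O($n$) points are the first members of an infinite solvable sequence. The members of orders $2k$ and $2k+1$ form a pair that merges at
\begin{equation}
n_k=2,\ \tfrac32,\ \tfrac43,\ \tfrac54,\ \dots\qquad(k=0,1,2,3,\dots),
\end{equation}
where $k=0$ stands for the low-temperature phase and the critical point. Thus all orders are present for $|n|\leq1$, and only finitely many for any $n>1$. The bound $3/2$ for tricriticality has the same origin as the bound 2 for ordinary criticality.

The mapping, the decompositions (\ref{main}) and (\ref{evenmain}), the sharpness of $n_k$ in the fully packed model and the optimality of the diagrams are exact lattice statements. The exponents and the orders also require Eq.~(\ref{CG}). We have determined the relevant fields at each point, but have not constructed the surrounding phase diagram beyond the coexistence found in Sec.~\ref{corr}.

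The higher members of the sequence continue the D series in $n$, with vacancy densities as singlet order parameters alongside the vector. They differ from the multicritical points of a Landau theory for the vector alone, which at $n=1$ form the A series. Beyond the tricritical point, an exact continuation of those in $n$ remains to be found.

\end{document}
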